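# The exact complexity of Hessian-free decentralized bilevel optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the deterministic oracle and communication complexity of nonconvex–strongly-convex bilevel optimization over a network. Let $\kappa$ be the lower-level condition number, let $1-\rho$ be the spectral gap, and normalize the other constants to one. Finding an $\epsilon$-stationary point then takes $\Theta(\kappa^{7/2}\epsilon^{-2})$ rounds of gradient evaluations and $\Theta(\kappa^{7/2}\epsilon^{-2}/\sqrt{1-\rho})$ rounds of communication. The upper bound is attained by a Hessian-free method with no inner optimization loop and no heterogeneity assumption. It improves the $O(K^{-1/3})$ rate of Niu et al. to $O(1/K)$. The lower bound holds even if Hessian–vector products are available. On a single machine, our results remove the logarithmic factors from the best known upper and lower bounds for deterministic algorithms.

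## 1. Problem and previous results

A network of $m$ nodes solves
$$\min_x\ \Phi(x)=\frac1m\sum_{i=1}^m f_i(x,y^*(x)),\qquad y^*(x)=\arg\min_y\frac1m\sum_{i=1}^m g_i(x,y).$$
Only node $i$ can access $f_i$ and $g_i$. We write $f,g$ for the averages. We use Assumptions 1–3 of Niu, Xu, Sun, Chai and Chen [1].

* **(A1)** $\nabla f_i$ is $\ell_f$-Lipschitz, and $\|\nabla_yf_i(x,y^*(x))\|\le C$ for all $x$.
* **(A2)** $g_i$ is $\mu$-strongly convex in $y$, $\nabla g_i$ is $\ell$-Lipschitz, and $\nabla^2g_i$ is $H$-Lipschitz.
* **(A3)** The mixing matrix $W$ is symmetric, doubly stochastic and supported on the graph, and $\rho=\|W-\mathbf 1\mathbf 1^\top/m\|^2<1$.

Assume $\Phi(x^0)-\inf\Phi\le\Delta$. Here $\ell_f,C,\mu,\Delta>0$ and $H\ge0$. A point is *$\epsilon$-stationary* if $\|\nabla\Phi(x)\|\le\epsilon$. Put
$$\kappa=\frac\ell\mu,\qquad R=\frac C\mu,\qquad \Lambda=\ell_f+HR,\qquad \mathcal L=\kappa^2\Lambda,\qquad N_\epsilon=\frac{\kappa^{5/2}\Lambda\Delta}{\epsilon^2}.$$
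In our statements and proofs, $O(\cdot)$, $\lesssim$ and $\asymp$ hide only absolute constants. The *normalized regime* is $\ell=\ell_f=C=H=\Delta=1$, where $N_\epsilon\asymp\kappa^{7/2}\epsilon^{-2}$.

**Networks.** The main result of [1] additionally assumes that the gradient heterogeneity is bounded by $b_f^2,b_g^2$. It gives
$$\frac1K\sum_{k<K}\|\nabla\Phi(\bar x^k)\|^2=O\Big(\frac{\kappa^4}{K^{1/3}}+\frac1{(1-\rho)^2}\Big(\frac{\kappa^2b_f^2}{K^{2/3}}+\frac{\kappa^4b_g^2}{K^{1/3}}\Big)\Big)$$
in the normalized regime. The Hessian-free method of Ma, Wang, Yao and Zhang [2] achieves $O(K^{-2/3})$, even on time-varying directed graphs. With Hessian–vector products, $O(1/K)$ is known [3].

**One machine.** The known oracle bounds in the normalized regime are as follows.

| Source | Bound | Type |
|---|---|---|
| Chen, Ma, Zhang [4] | $\tilde O(\kappa^4\epsilon^{-2})$ | nested loops |
| Chen, Ji, Zhang [5] | $\tilde O(\kappa^{7/2}\epsilon^{-2})$ | nested loops |
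| Gu, Wu, Yang [6] | $O(\kappa^5\epsilon^{-2})$ | single loop |
| Chen, Ji, Zhang [5] | $\Omega(\kappa^{5/2}\epsilon^{-2})$ | lower bound |
| Zhang et al. [7] | $\Omega(\kappa^{7/2}\epsilon^{-2}/\log^q\kappa)$ for a constant $q$ | lower bound |

More generally, [7] determines the single-machine complexity up to logarithms when $C,\ell_f,\ell$ share one bound and $1\le H/\mu\le\kappa^2$. It leaves open the exact logarithmic factors and the case of larger $H/\mu$.

## 2. Results

**Model.** An algorithm follows a finite schedule of synchronous rounds of two kinds.

* In an *oracle round*, each node $i$ chooses a point $w$ and a direction $w'$. It receives the values and gradients of $f_i,g_i$ at $w$, and $\nabla^2g_i(w)w'$.
* In a *communication round*, neighbors exchange arbitrary messages.

After each round, each node may announce a candidate $x$. In a deterministic algorithm, all actions of a node are functions of its own history. Our algorithm uses only gradients.

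For a starting point $(x^0,y^0)$, let $F_0^2$ and $G_0^2$ be the averages over $i$ of $\|\nabla_xf_i(x^0,y^0)\|^2$ and $\|\nabla_yg_i(x^0,y^0)\|^2$. Set
$$I_0=F_0^2+\kappa^3\big(C^2+\Lambda^2G_0^2/\mu^2\big).$$

**Theorem 1 (upper bound).** Assume (A1)–(A3). The algorithm of Section 3 uses two oracle rounds and $O((1-\rho)^{-1/2})$ communication rounds per iteration. It has a parameter $\lambda>0$ and a warm-up of $K_0=O\big(\sqrt\kappa\log(2+I_0/(\mathcal L\Delta))\big)$ iterations. For every $K\ge\sqrt\kappa$,
$$\frac1K\sum_{k=K_0}^{K_0+K-1}\Big(\|\nabla\Phi(\bar x^k)\|^2+\frac{\mathcal L^2}m\sum_i\|x_i^k-\bar x^k\|^2\Big)\lesssim\frac{\kappa^{5/2}\Lambda\Delta}{K}+\Big(\frac{\kappa HR^2}{\lambda}\Big)^2 .$$
The same bound holds for the average of $\|\nabla\Phi(x_i^k)\|^2$ over $i$ and $k$. Neither the step sizes nor $K_0$ depend on $\lambda$ or $K$.

**Theorem 2 (lower bound).** There is an absolute constant $c>0$ with the following property. Let $\kappa\ge1152$ and
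$$0<\epsilon\le c\,\kappa\min\Big\{\frac{C\ell_f}{\Lambda},\ \sqrt{\ell_f\Delta},\ \frac{C^2}{\sqrt{\ell_f\Delta}}\Big\}.\tag{1}$$

1. On every network, including $m=1$, every deterministic algorithm with fewer than $cN_\epsilon$ oracle rounds fails.
2. For each $\rho\in[0,1)$ there is a network with parameter $\rho$ on which every deterministic algorithm with fewer than $cN_\epsilon/\sqrt{1-\rho}$ communication rounds fails.

"Fails" means that, in sufficiently large dimension depending on the schedule, some instance satisfies (A1), (A2) and the gap bound, and no linear combination of the candidates is $\epsilon$-stationary. The instance has $(x^0,y^0)=0$, $F_0=G_0=0$, and $\|\nabla f_i\|\le C$ everywhere.

Taking $\lambda$ large enough in Theorem 1 gives the following.

**Corollary 3.** Suppose that $\kappa\ge1152$, that (1) holds, and that $\epsilon^2\log(2+I_0/(\mathcal L\Delta))\le\mathcal L\Delta$. The optimal worst-case numbers of oracle and communication rounds for deterministic algorithms are
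$$\Theta(N_\epsilon)\qquad\text{and}\qquad\Theta\big(N_\epsilon/\sqrt{1-\rho}\big).$$
One algorithm attains both. In the normalized regime with $F_0,G_0\le1$, this holds for all $\epsilon$ below an absolute constant.

**What is new.** Theorem 1 replaces the rate $K^{-1/3}$ of [1] by $1/K$ and drops the heterogeneity assumption. For $m=1$, it removes the logarithmic factor from the leading term in [5, 7] and improves the single-loop exponent of $\kappa$ in [6] from $5$ to $7/2$. Theorem 2 removes the logarithmic loss in [7] for deterministic algorithms, and it allows arbitrary $H$, $C$ and $\ell_f$. To our knowledge, it also gives the first tight communication lower bound for this problem.

The lower bound of [7] also covers randomized algorithms. Ours does not, and our accuracy range differs from theirs outside the normalized regime.

## 3. The algorithm

The algorithm tracks $y^*(x)$ and the adjoint vector
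$$v^*(x)=-[\nabla^2_{yy}g]^{-1}\nabla_yf\big|_{(x,y^*(x))},\qquad\|v^*(x)\|\le R.$$
By implicit differentiation [8], $\nabla\Phi$ is the average of the functions
$$h_i^*(x)=\nabla_xf_i(x,y^*(x))+\nabla^2_{xy}g_i(x,y^*(x))\,v^*(x).$$

We use finite differences for Hessian–vector products [6, 9], gradient tracking [10], Chebyshev gossip [11], and a variant of the accelerated primal–dual step of Kovalev, Salim and Richtárik [12]. The new ingredients are a drift estimate for that step (Lemma 4(b)) and a smooth truncation of the adjoint problem (Lemma 5).

Stacked vectors $a=(a_1,\dots,a_m)$ carry the inner product $\frac1m\sum_i\langle a_i,b_i\rangle$, and gradients of functions of stacked vectors refer to it. A bar denotes the average over nodes. We identify a single vector with its constant stack and put $\Pi a=a-\bar a$.

**Gossip.** Let $\mathsf T_j$ be the Chebyshev polynomial of degree $j=\lceil2/\sqrt{1-\rho}\rceil$. Put
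$$A=I-\frac{\mathsf T_j(W/\sqrt\rho)+I}{\mathsf T_j(1/\sqrt\rho)+1},$$
or $A=I-W$ if $\rho=0$. We have $|\mathsf T_j|\le1$ on $[-1,1]$ and $\mathsf T_j(1/\sqrt\rho)\ge1+j^2(1/\sqrt\rho-1)\ge3$. Hence
$$\tfrac12\Pi\preceq A\preceq\Pi .$$
Multiplication by $A$ takes at most $j$ communication rounds.

**Tracker.** Let $L=32\ell$, $\tau=\frac12\sqrt{\mu/L}$ and $\eta=2\tau/\mu$. A *state* is a triple $S=(a,b,u)$ of stacked vectors with $\bar u=0$. Its query point is $z=z(S)=(a+\tau b)/(1+\tau)$. Given a stacked vector $p$, define $\mathrm{Step}(S,p)=(a^+,b^+,u^+)$ by
$$\hat b=(1-\tau)b+\tau z-\eta(p+16\ell Az+u),$$
$$b^+=\hat b-A\hat b,\qquad u^+=u+A\hat b/\eta,\qquad a^+=(1-\tau)a+\tau b^+ .$$

**Truncation.** Let $P(v)=\big(1-(1-2R/\|v\|)_+^2\big)v$ with $P(0)=0$, and let $P'$ be its Jacobian. Note that $P(v)=v$ for $\|v\|\le2R$.

**Iteration.** Start from $x_i^0=x^0$, $t^0=0$, $S_y^0=(y^0,y^0,0)$ and $S_v^0=(0,0,0)$. At iteration $k$, set $y^k=z(S_y^k)$ and $v^k=z(S_v^k)$. Omitting the index $k$, node $i$ computes
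$$\begin{aligned}
(d_i^x,d_i^y)&=\lambda\big[\nabla g_i(x_i,y_i+P(v_i)/\lambda)-\nabla g_i(x_i,y_i)\big],\\
p_i&=\nabla_yg_i(x_i,y_i),\\
q_i&=\nabla_yf_i(x_i,y_i)+P'(v_i)d_i^y+10\ell(1-R/\|v_i\|)_+v_i,\\
h_i&=\nabla_xf_i(x_i,y_i)+d_i^x .
\end{aligned}$$
The network then updates
$$S_y^{k+1}=\mathrm{Step}(S_y^k,p^k),\qquad S_v^{k+1}=\mathrm{Step}(S_v^k,q^k),$$
$$x^{k+1}=(I-A)x^k-\alpha_k(h^k+t^k),\qquad t^{k+1}=t^k-A(h^k+t^k).$$

Let $K_0=\lceil16\tau^{-1}\log(1+I_0/(\mathcal L\Delta))\rceil$; any upper bound on $I_0$ may be used here. Take $\alpha_k=0$ for $k<K_0$ and $\alpha_k=\alpha=c_0\tau/\mathcal L$ afterwards, where $c_0$ is a small absolute constant.

## 4. Proof of Theorem 1

### 4.1 Tracking a moving minimizer

Call a function $\psi$ of stacked vectors *admissible* if it is $\mu$-strongly convex and $16\ell$-smooth. Then $\Psi=\psi+8\ell\langle\cdot,A\,\cdot\rangle$ is $L$-smooth. Let $w$ minimize $\psi$ over constant stacks, and let $u_*=-\nabla\Psi(w)$, so that $\bar u_*=0$. Put
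$$B(a)=\Psi(a)-\Psi(w)+\langle u_*,a\rangle\ \ge\ \tfrac\mu2\|a-w\|^2+4\ell\|\Pi a\|^2.\tag2$$
Let $Q=A^\dagger-\Pi$, so that $0\preceq Q\preceq\Pi$. Define
$$\mathcal P=B(a)+\tfrac\mu4\|b-w\|^2,\qquad \mu V_\psi(S)=\Big(1-\frac\tau2\Big)\mathcal P+\frac{1+\tau/3}{4L}\|u-u_*\|_Q^2 .$$
By (2), $\|z(S)-w\|^2\lesssim V_\psi(S)$.

**Lemma 4.** Let $\psi,\psi'$ be admissible.

(a) If $S^+=\mathrm{Step}(S,\nabla\psi(z)+e)$, then $V_\psi(S^+)\le(1-\tau/4)V_\psi(S)+3\tau\|e\|^2/\mu^2$.

(b) If $\sup\|\nabla\psi'-\nabla\psi\|\le\zeta$, then the minimizers satisfy $\|w'-w\|\le\zeta/\mu$, and for every state $S$,
$$V_{\psi'}(S)\le(1+\tau/8)V_\psi(S)+O\big(\zeta^2/(\tau\mu^2)\big).$$

*Proof.* (a) Translate $a,b,z$ by $-w$ and $u$ by $-u_*$, so that $B$ attains its minimum $0$ at $0$. Put $\gamma=\nabla B(z)$, $d=\gamma+e+u^+$ and $\tilde b=(1-\tau)b+\tau z$. Since $Aw=0$, $z=(1-\tau)a+\tau\tilde b$ and $\tau\eta=1/(2L)$, the step satisfies
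$$b^+=\tilde b-\eta d,\qquad a^+=z-d/(2L),\qquad \Pi b^+=\eta Q(u^+-u).$$

Convexity gives $B(z)+\langle\gamma,a-z\rangle\le B(a)$. Averaging the standard lower bounds for strongly convex and for smooth convex functions gives
$$B(z)-\langle\gamma,z\rangle\le-\tfrac\mu4\|z\|^2-\tfrac1{4L}\|\gamma\|^2 .$$
Smoothness and $a^+=(1-\tau)a+\tau b^+$ therefore yield
$$B(a^+)\le(1-\tau)B(a)-\tfrac{\tau\mu}4\|z\|^2-\tfrac\tau{4L}\|\gamma\|^2+\tau\langle\gamma,b^+\rangle+\tfrac1{8L}\|d\|^2.$$
Expanding $\|b^++\eta d\|^2=\|\tilde b\|^2\le(1-\tau)\|b\|^2+\tau\|z\|^2$ gives
$$\tfrac\mu4\|b^+\|^2\le(1-\tau)\tfrac\mu4\|b\|^2+\tfrac{\tau\mu}4\|z\|^2-\tau\langle d,b^+\rangle-\tfrac1{4L}\|d\|^2.$$
Add the last two inequalities and use $\tau\le1/2$:
$$\mathcal P^+\le(1-\tau)\mathcal P-\tfrac\tau{4L}(\|\gamma\|^2+\|d\|^2)-\tau\langle u^++e,b^+\rangle .$$
The remaining terms satisfy
$$\tau\langle u^+,b^+\rangle\ge\tfrac1{4L}(\|u^+\|_Q^2-\|u\|_Q^2),\qquad \|\gamma\|^2+\|d\|^2\ge\tfrac13\|u^+\|_Q^2-\|e\|^2,$$
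$$-\langle e,b^+\rangle\le\tfrac12\mathcal P^++\tfrac2\mu\|e\|^2.$$
Thus $\mu V_\psi(S^+)\le(1-\tau)\mathcal P+\frac1{4L}\|u\|_Q^2+\frac{3\tau}\mu\|e\|^2$. Part (a) follows from $1-\tau\le(1-\frac\tau4)(1-\frac\tau2)$ and $1\le(1-\frac\tau4)(1+\frac\tau3)$.

(b) Both $\nabla\Psi(w)$ and $\nabla\Psi'(w')$ are orthogonal to $w'-w$. Hence
$$\langle\nabla\Psi(w')-\nabla\Psi(w),w'-w\rangle\le\zeta\|w'-w\|.$$
Strong convexity gives $\|w'-w\|\le\zeta/\mu$. Cocoercivity then gives $\|\nabla\Psi(w')-\nabla\Psi(w)\|^2\le L\zeta^2/\mu$, so $\|u_*'-u_*\|\le2\zeta\sqrt{L/\mu}$. Also,
$$\Psi'(w)-\Psi'(w')\le\langle\nabla\Psi'(w)-\nabla\Psi(w),w-w'\rangle\le\zeta^2/\mu.$$
Since $\Psi'-\Psi$ is $\zeta$-Lipschitz,
$$B'(a)-B(a)\le\zeta\|a-w\|+\zeta^2/\mu+2\zeta\sqrt{L/\mu}\,\|\Pi a\|.$$
By (2), the right side is $O(\zeta\sqrt V+\zeta^2/\mu)$, where $V=V_\psi(S)$. Expanding squares gives the same bound for the changes in $\mu\|b-w\|^2$ and $\|u-u_*\|_Q^2/L$. So $V_{\psi'}(S)\le V+O(\zeta\sqrt V/\mu+\zeta^2/\mu^2)$, and Young's inequality finishes the proof. ∎

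### 4.2 The truncated adjoint problem

Lemma 4(b) needs a uniform bound on the change of the gradient. A quadratic with a moving Hessian has no such bound, which is why we truncate.

**Lemma 5.** The map $P$ is $C^1$, with $\|P(v)\|\le\min\{\|v\|,4R\}$ and $0\preceq P'(v)\preceq I$. If $\mu I\preceq G\preceq\ell I$, then
$$\varphi_G(v)=\tfrac12\langle P(v),GP(v)\rangle+5\ell(\|v\|-R)_+^2$$
is $\mu$-strongly convex and $16\ell$-smooth.

*Proof.* For $r=\|v\|\ge2R$ we have $P(v)=\theta(r)v$, where $\theta=2\xi-\xi^2$ and $\xi=2R/r$. Then $\|P(v)\|=2R(2-\xi)$, and $P'(v)$ is symmetric with eigenvalues $\theta$ and $\xi^2$. This proves the first sentence.

For $r>2R$ we have $r|\theta'|=2\xi(1-\xi)\le\frac12$ and $r^2|\theta''|=|4\xi-6\xi^2|\le2$. So the second derivative of $P$ along a unit direction has norm at most $r|\theta''|+3|\theta'|\le3.5/r$. The Hessian of the first term of $\varphi_G$ therefore has spectrum in $[-3.5\ell,4.5\ell]$. That of the second term has spectrum in $[5\ell,10\ell]$.

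For $r<2R$ with $r\ne R$, the Hessian of $\varphi_G$ has spectrum in $[\mu,11\ell]$. The gradient is continuous, and a line meets the two exceptional spheres in finitely many points. Integrating along lines proves the claim. ∎

Let $G_i(x)=\nabla^2_{yy}g_i(x,y^*(x))$, and define
$$\psi^y_x(y)=\frac1m\sum_ig_i(x,y_i),\qquad \psi_x^v(v)=\frac1m\sum_i\Big[\varphi_{G_i(x)}(v_i)+\langle\nabla_yf_i(x,y^*(x)),v_i\rangle\Big].$$
Both are admissible. Their minimizers over constant stacks are $y^*(x)$ and $v^*(x)$, the latter because $\|v^*(x)\|\le R$.

We have $\sup\|\nabla\psi^y_x-\nabla\psi^y_{x'}\|\le\ell\|x-x'\|$, so $y^*$ is $\kappa$-Lipschitz by Lemma 4(b). Since
$$\nabla\varphi_G(v)=P'(v)GP(v)+10\ell(1-R/\|v\|)_+v,$$
it follows that
$$\sup\|\nabla\psi^v_x-\nabla\psi^v_{x'}\|\le(\ell_f+4HR)(1+\kappa)\|x-x'\|\lesssim\kappa\Lambda\|x-x'\|.$$
Hence $v^*$ is $O(\kappa\Lambda/\mu)$-Lipschitz. Consequently each $h_i^*$, and also $\nabla\Phi$, is $O(\mathcal L)$-Lipschitz.

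### 4.3 The coupled recursion

Put $\beta=\kappa HR^2/\lambda$, $e^k=h^k-h^*(\bar x^k)$ and $\xi^k=t^k+\Pi h^*(\bar x^k)$. Define
$$X_k=\mathcal L^2\|\Pi x^k\|^2,\qquad Y_k=\kappa^2\Lambda^2V_{\psi^y_{\bar x^k}}(S_y^k),\qquad U_k=\ell^2V_{\psi^v_{\bar x^k}}(S_v^k),$$
$$Z_k=\|\xi^k\|^2,\qquad M_k=\mathcal L^2\|\bar x^{k+1}-\bar x^k\|^2/\tau^2 .$$
Since $\bar t^k=0$, we have $\bar x^{k+1}=\bar x^k-\alpha_k\bar h^k$. So $M_k=0$ during the warm-up and $M_k=c_0^2\|\bar h^k\|^2$ afterwards.

By (A2), the vector $(d_i^x,d_i^y)$ differs from $\nabla^2g_i(\bar x,y^*(\bar x))\,(0,P(v_i))$ by at most
$$4HR\big(\|x_i-\bar x\|+\|y_i-y^*(\bar x)\|\big)+8HR^2/\lambda .$$
Also $\|P(v_i)-v^*(\bar x)\|\le\|v_i-v^*(\bar x)\|$. Therefore
$$\begin{aligned}
\|p^k-\nabla\psi^y_{\bar x^k}(y^k)\|&\le\ell\|\Pi x^k\|,\\
\kappa^2\|q^k-\nabla\psi^v_{\bar x^k}(v^k)\|^2&\lesssim X_k+Y_k+\beta^2,\\
\|e^k\|^2&\lesssim X_k+Y_k+U_k+\beta^2 .
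\end{aligned}\tag3$$
The updates of $t$ and $x$ give
$$\xi^{k+1}=(I-A)\xi^k-Ae^k+\Pi\big(h^*(\bar x^{k+1})-h^*(\bar x^k)\big),$$
$$\Pi x^{k+1}=(I-A)\Pi x^k-\alpha_k(\xi^k+\Pi e^k).$$
On vectors with mean zero, $I-A$ has norm at most $\frac12$.

Apply Lemma 4(a) and then 4(b) to each tracker, and take squared norms in the last two identities. For an absolute constant $c_1\ge1$ independent of $c_0$, we obtain
$$\begin{aligned}
Y_{k+1}&\le(1-\tau/8)Y_k+c_1\tau(X_k+M_k),\\
U_{k+1}&\le(1-\tau/8)U_k+c_1\tau(X_k+Y_k+M_k+\beta^2),\\
Z_{k+1}&\le Z_k/2+c_1(X_k+Y_k+U_k+M_k+\beta^2),\\
X_{k+1}&\le X_k/2+c_1c_0^2(X_k+Y_k+U_k+Z_k+\beta^2).
\end{aligned}$$
Let $\theta=64c_1$ and require $\theta^3c_1c_0^2\le1/4$. Define
$$J_k=\tau Z_k+\theta U_k+\theta^2Y_k+\tau\theta^3X_k,\qquad \Sigma_k=Z_k+\theta U_k+\theta^2Y_k+\theta^3X_k\ge J_k .$$
Adding the four inequalities with the weights in $J_k$ gives
$$J_{k+1}\le J_k-\tfrac\tau{16}\Sigma_k+O(\tau)(M_k+\beta^2),\tag4$$
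with a constant independent of $c_0$.

**Warm-up.** Strong convexity gives $\|y^0-y^*(x^0)\|\le G_0/\mu$. The initial multipliers $u_*$ of the two trackers have norms at most $(1+\kappa)G_0$ and $2\ell R$. Thus $X_0=0$ and
$$Y_0\lesssim\kappa^3\Lambda^2G_0^2/\mu^2,\qquad U_0\lesssim\kappa^3C^2,\qquad Z_0\lesssim F_0^2+\ell_f^2G_0^2/\mu^2+\kappa^2C^2 .$$
So $J_0\lesssim I_0$. By (4) and the choice of $K_0$, we get $J_{K_0}\lesssim\mathcal L\Delta+\beta^2$.

**Main phase.** All sums now run over $K_0\le k<K_0+K$. By (3) and (4),
$$\sum(\|e^k\|^2+X_k)\lesssim J_{K_0}/\tau+c_0^2\sum\|\bar h^k\|^2+K\beta^2.\tag5$$
For small $c_0$ we have $\alpha\le1/(2\,\mathrm{Lip}\,\nabla\Phi)$. Smoothness then gives
$$\Phi(\bar x^{k+1})\le\Phi(\bar x^k)-\tfrac\alpha2\|\nabla\Phi(\bar x^k)\|^2-\tfrac\alpha4\|\bar h^k\|^2+\tfrac\alpha2\|e^k\|^2 .$$
Summing, and using $\bar x^{K_0}=x^0$,
$$\sum\big(\|\nabla\Phi(\bar x^k)\|^2+X_k\big)\le\frac{2\Delta}\alpha-\frac12\sum\|\bar h^k\|^2+\sum(\|e^k\|^2+X_k).$$
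Insert (5), and fix $c_0$ so small that the total coefficient of $\sum\|\bar h^k\|^2$ is nonpositive. The right side is then $O(\mathcal L\Delta/\tau+(K+1/\tau)\beta^2)$. Since $1/\tau\asymp\sqrt\kappa\le K$, this is the claimed bound. The statement about local iterates follows from $\mathrm{Lip}\,\nabla\Phi\lesssim\mathcal L$. ∎

## 5. Proof of Theorem 2

Auxiliary notation in this section is independent of Sections 3 and 4. Nodes are now indexed by $\nu$.

We use zero-chains and resisting oracles as in Carmon, Duchi, Hinder and Sidford [13]. A quadratic chain delays each step by $\sqrt\kappa$, as in [5, 7], and we split that chain across the network as in [11].

The main difficulty is to obtain curvature $\Lambda$ when $f$ may only have curvature $\ell_f$. The fine structure of the hard function must then be placed in $g$, whose third derivative is bounded. Zhang et al. [7] do this, up to logarithms, with a recursive hierarchy and a partial Legendre transform. We use a binary hierarchy whose losses are summable, together with a dyadic extension formula of the kind used in trace theorems.

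### 5.1 A multiscale zero-chain

Fix integers $0\le k_0<N$, and put $T=2^N$, $M=2^{k_0}$ and
$$r_k=2^{\,k-\min\{k,|k-k_0|\}/4}.$$
Then
$$r_0=1,\qquad 2^{3/4}\le r_{k+1}/r_k\le3,\qquad 2^{3k/4}\le r_k\le2^k,\qquad \sum_kr_k2^{-k}=O(1).\tag6$$

Consider smooth functions of a string of pairs $(p_i,q_i)$. Call $h$ a *chain function* if $q_i=0$ implies $\partial_{q_i}h=0$ and, unless $i$ is the last index, $\partial_{p_{i+1}}h=0$. Derivative tensors are measured in operator norm.

**Lemma 6.** There are chain functions $h_0,\dots,h_N$ of $(p,q)\in\mathbb R^T\times\mathbb R^T$, vanishing at $0$, with the following properties. Write $F=\sum_kh_k$.

1. $\|\nabla^ah_k\|\lesssim2^kr_k^{-a}$ for $1\le a\le3$, and also for $a=0$ if $k<N$.
2. $F\ge-O(T)$.
3. If $z_T=0$, the gradient of $z\mapsto F(z,z)$ has norm at least an absolute constant $c_*>0$.

*Proof.* **Construction.** Fix a smooth nondecreasing $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let
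$$\phi(t)=\int_0^t\chi(2-|u|)\,du,\qquad\Upsilon(t)=-2\int_0^t\chi(|u|)\chi(4-|u|)\,du .$$
These functions are smooth and bounded, with bounded derivatives. We have $\phi(t)=t$ on $[-1,1]$. Also $\Upsilon'\le0$, $\Upsilon'(0)=0$, $\Upsilon'(t)=-2$ for $1\le|t|\le3$, and $\Upsilon'(t)=0$ for $|t|\ge4$. Put
$$\omega_k(t)=\chi(t/r_k-1),\qquad\Upsilon_k(t)=r_k\Upsilon(t/r_k).$$

Define $B_k$ on strings of length $2^k$ as follows. Let $B_0(p,q)=-2\phi(p)$. For strings $\xi,\xi'$ of length $2^k$ with last $q$-entries $t,t'$, let
$$B_{k+1}(\xi,\xi')=(1-\omega_k(t))B_k(\xi)+\omega_k(t)\big(B_k(\xi')-o_k\big)+\Upsilon_k(t)+\Upsilon_k(t'),\tag7$$
where $o_k=\sup B_k-\inf B_k$. Thus the middle entry $t$ selects one half of the string. Since $o_{k+1}\le2o_k+O(r_k)$, (6) gives $o_k\lesssim2^k$.

The *rank* $\mathrm{rk}(i)$ of an index is the largest $k$ with $2^k\mid i$. Let $q_{\le k}$ be the subvector of $q$ on indices of rank at most $k$. Put $\Gamma_k(v)=\sqrt{r_k^2+\|v\|^2}$ and
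$$\Gamma(q)=\sum_{k<N}(\Gamma_k-\Gamma_{k+1})(q_{\le k})+\Gamma_N(q).\tag8$$
We take $F=B_N+\Gamma$, minus its value at $0$.

**Property 1.** Define $B_{k,l}$ for $k\le l$ by $B_{0,0}=B_0$ and
$$B_{k+1,k+1}(\xi,\xi')=-o_k\omega_k(t)+\Upsilon_k(t)+\Upsilon_k(t'),$$
$$B_{k,l+1}(\xi,\xi')=(1-\omega_l(t))B_{k,l}(\xi)+\omega_l(t)B_{k,l}(\xi').$$
Then $B_l=\sum_{k\le l}B_{k,l}$. Each $B_{k,l}$ is a chain function by induction, because $\Upsilon'(0)=0$ and each $\omega_l$ vanishes near $0$.

Let $|h|_k=\max_{0\le a\le3}r_k^a\sup\|\nabla^ah\|$. Then $|B_{k,k}|_k\lesssim2^k$. In the Leibniz expansion for $B_{k,l+1}$, the terms with no derivative on $\omega_l$ form a convex combination. Every other term gains a factor $O(r_k/r_l)$. Hence
$$|B_{k,l+1}|_k\le\big(1+O(r_k/r_l)\big)|B_{k,l}|_k .$$
By (6), the product of these factors over $l\ge k$ is bounded. So $|B_{k,N}|_k\lesssim2^k$.

Let $h_k$ be $B_{k,N}$ plus the $k$-th term of (8), minus the value of this sum at $0$. The terms of (8) are chain functions. Moreover, $|\Gamma_k-\Gamma_{k+1}|\le2r_k$, and $\|\nabla^a\Gamma_k\|\lesssim r_k^{1-a}$ for $1\le a\le3$. Since $r_k\le2^k$, Property 1 follows.

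**Property 2.** We have $\partial_i\Gamma(q)=q_i\sum_{k=\mathrm{rk}(i)}^N\gamma_k$, where
$$\gamma_k=\frac1{\Gamma_k(q_{\le k})}-\frac1{\Gamma_{k+1}(q_{\le k})}>0\quad(k<N),\qquad\gamma_N=\frac1{\Gamma_N(q)} .$$
So $\Gamma$ is minimized at $0$, and $F\ge-o_N\ge-O(T)$.

For later use, note that $\Gamma_{k+1}(q_{\le k})\le\Gamma_{k+1}(q_{\le k+1})$. The sum of the $\gamma_k$ is therefore bounded by a telescoping sum, which gives $|\partial_i\Gamma|\le1$.

**Property 3.** Let $b_k(z)=B_k(z,z)$. Induction on (7) gives two facts.

* The function $b_k$ is nonincreasing in every coordinate. So is the convex combination in (7), by the choice of $o_k$.
* If $|z_i|>4r_{\mathrm{rk}(i)}$, then $\partial_ib_k(z)=0$.

*Claim.* Suppose all partial derivatives of $b_k$ at $z$ exceed $-2$. Then:

* (i) For each $l<k$, at most one index $i$ of rank $l$ has $\partial_ib_k(z)\ne0$.
* (ii) If $|z_{2^k}|\le r_k$, then $z_i\le-r_{\mathrm{rk}(i)}$ for some $i<2^k$.

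For $k=0$ both statements are vacuous, since $b_0'=-2$ on $[-1,1]$.

For the step from $k$ to $k+1$, the hypothesis and the terms $\Upsilon_k$ force $|t|,|t'|\notin[r_k,3r_k]$. So $\omega_k$ is locally $0$ (if $t<r_k$) or locally $1$ (if $t>3r_k$). Near $z$, the function $b_{k+1}$ is thus $b_k$ of the selected half, plus $\Upsilon_k(t)+\Upsilon_k(t')$, plus a constant. The hypothesis passes to that half because $\Upsilon'\le0$. This proves (i), since $t$ is the only coordinate of rank $k$.

For (ii), the bound $|t'|\le r_{k+1}\le3r_k$ forces $|t'|<r_k$. If $t\le-r_k$, we are done. Otherwise the last coordinate of the selected half has modulus below $r_k$, and induction applies. This proves the claim.

Now let $z_T=0$. If some $\partial_ib_N(z)\le-2$, then $\partial_i(b_N+\Gamma)\le-1$ and we are done. Otherwise the claim applies. Obtain $z'$ from $z$ by setting to zero the coordinates with $z_i\,\partial_ib_N(z)<0$. By (i), the second fact above, and (6),
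$$\|(z-z')_{\le k}\|\le4\sum_{l\le k}r_l\le10r_k .$$
On the remaining coordinates, $\partial_ib_N$ and $\partial_i\Gamma$ do not have opposite signs. Therefore
$$\|\nabla(b_N+\Gamma)(z)\|\ge\gamma_k\|z'_{\le k}\|\qquad\text{for every }k\le N.$$

By (ii), some $l<N$ has $\|z'_{\le l}\|\ge r_l$. Take the largest such $l<N$ and put $k=l+1$. Then $\|z'_{\le k}\|\ge r_k/3$.

* If $k<N$, maximality gives $\|z_{\le k}\|\le11r_k$. Hence $\gamma_k\gtrsim1/r_k$ by (6).
* If $k=N$, then $\gamma_N\ge1/(11r_N+\|z'\|)$.

In both cases $\gamma_k\|z'_{\le k}\|\gtrsim1$. ∎

### 5.2 Moving the fine scales into the lower level

Split $F=h+\tilde h$, where $h=\sum_{k<k_0}h_k$. Summing Property 1 gives
$$|h|\lesssim M,\qquad\|\nabla h\|\lesssim M^{1/4},\qquad\|\nabla^2h\|+\|\nabla^3h\|\lesssim1,$$
$$\|\nabla\tilde h\|\lesssim(T/M)^{1/4},\qquad\|\nabla^2\tilde h\|\lesssim1/M.\tag9$$
For $0<\delta\le1/M$, define
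$$U(p,q,s)=\tfrac12\delta^2h(p,q)^2-\delta\sum_{k<k_0}r_k\,\phi(s/r_k)\,h_k(p,q).$$
For each $s$, this is a chain function. The $a$-th derivative of the $k$-th summand is $O(2^kr_k^{1-a})$. The second and third derivatives of $h^2$ are $O(M)$. By (6),
$$\|\nabla^2U\|\lesssim\delta M,\qquad\|\nabla^3U\|\lesssim\delta.\tag{10}$$
Since $r_k\phi(s/r_k)=s$ for $|s|\le1$, we also have
$$\tfrac12s^2+U=\tfrac12(s-\delta h)^2\qquad\text{for }|s|\le1.\tag{11}$$

### 5.3 The quadratic delay

Let $\kappa'=\kappa/32$ and $n=\lfloor\sqrt{\kappa'}/3\rfloor\ge2$. Let $e=(1,n^{-1/2},\dots,n^{-1/2},1)$, indexed by $0,\dots,n$. Define
$$(Dy)_j=n^{-1/2}\big(y_j/e_j-y_{j-1}/e_{j-1}\big),\qquad1\le j\le n.$$
Then $De=0$ and $\|D\|\le2$. Let $a$ solve $(I+\kappa'D^\top D)a=(1,0,\dots,0)^\top$. We claim that
$$a_0,\ a_n\ge1/6.\tag{12}$$

Pairing the equation with $e$ gives $\langle a,e\rangle=1$. Since $\|e\|^2<3$, some $a_j/e_j$ exceeds $1/3$. Pairing it with $a$ gives $\kappa'\|Da\|^2\le a_0-a_0^2\le1/4$. So the total variation of $j\mapsto a_j/e_j$ is at most $n\|Da\|\le1/6$. This proves (12).

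### 5.4 The instance

**Parameters.** Set
$$k_0=\lfloor\log_2(\Lambda/\ell_f)\rfloor,\qquad\delta=\frac{4\epsilon}{c_*\kappa'C},\qquad\sigma=\frac{c_2C\delta}\Lambda .$$
Let $T=2^N$ be the largest power of two not exceeding $c_3\kappa^2\Lambda\Delta/\epsilon^2$. We choose the absolute constants in this order: $c_2$ large, $c_3$ small, and $c$ in (1) small. We have
$$\delta M\asymp\frac{\epsilon\Lambda}{\kappa C\ell_f},\qquad\frac MT\asymp\frac{\epsilon^2}{\kappa^2\ell_f\Delta},\qquad\delta^4\frac TM\asymp\frac{\epsilon^2\ell_f\Delta}{\kappa^2C^4}.$$
By (1), all three quantities are as small as we wish. In particular $k_0<N$.

**Functions.** The upper variable is $x\in\mathbb R^T$. The lower variable is $(y,s)$, with blocks $y_1,\dots,y_T\in\mathbb R^{n+1}$ and $s\in\mathbb R$. Put $p_i=y_{i,0}/(\sigma a_0)$ and $q_i=y_{i,n}/(\sigma a_n)$. By (12), the map $y\mapsto(p,q)$ has norm at most $6/\sigma$.

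Take weights $\theta_{\nu j}\in[0,3]$, to be specified in Section 5.5, whose average over the nodes $\nu$ is $1$ for each $j$. Define
$$f_\nu=f=\frac C2\big[s+\sigma\delta\,\tilde h(p,q)\big],$$
$$g_\nu=2\mu\Big\{\frac{\|y\|^2+s^2}2+\kappa'\sum_{i=1}^T\Big[\frac12\sum_{j=1}^n\theta_{\nu j}(Dy_i)_j^2-x_iy_{i,0}\Big]+\sigma^2U(p,q,s/\sigma)\Big\}.$$

**Assumption (A1).** By (9),
$$\|\nabla f\|\le\tfrac C2\big(1+O(\delta(T/M)^{1/4})\big)\le C,\qquad\|\nabla^2f\|\lesssim\frac{C\delta}{\sigma M}\le\frac{2\ell_f}{c_2}.$$
So (A1) holds for large $c_2$.

**Assumption (A2).** By (10), the Hessian of $\sigma^2U(p,q,s/\sigma)$ has norm $O(\delta M)\le1/2$. So $g_\nu$ is $\mu$-strongly convex in $(y,s)$, and $\|\nabla^2g_\nu\|\le3\mu+13\ell/16\le\ell$.

If $k_0=0$, then $U=0$ and $g_\nu$ is quadratic. Otherwise $\Lambda\ge2\ell_f$, so $\Lambda\le2HC/\mu$. Then (10) gives $\|\nabla^3g_\nu\|\lesssim\mu\delta/\sigma\le2H/c_2$. So (A2) holds for large $c_2$.

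**The hyperobjective.** We have $|\delta h|\le1/2$. By (11), the point with $y_i=\kappa'x_ia$ and $s=\sigma\delta h(p,q)$ is a critical point of the averaged lower objective. It is therefore the minimizer. There $p=q=z:=\kappa'x/\sigma$, so
$$\Phi(x)=\tfrac12C\sigma\delta\,F(z,z).$$
By Lemma 6, $\Phi(0)-\inf\Phi\lesssim\epsilon^2T/(\kappa^2\Lambda)$, so the gap is at most $\Delta$ for small $c_3$. Lemma 6 also gives
$$x_T=0\quad\Longrightarrow\quad\|\nabla\Phi(x)\|\ge\tfrac12C\delta\kappa'c_*=2\epsilon.\tag{13}$$
Finally, $F_0=G_0=0$, because $f$ does not depend on $x$ and $h(0)=0$.

### 5.5 Counting rounds

Assign *depths* to coordinates. The coordinate $s$ has depth $0$, the coordinate $y_{i,j}$ has depth $(i-1)(n+1)+j+1$, and $x_i$ has the depth of $y_{i,0}$. Let $E_t$ be the span of the coordinates of depth at most $t$.

Put $\mathrm{next}_\nu(t)=t$ if $t+1$ is the depth of some $y_{i,j}$ with $j\ge1$ and $\theta_{\nu j}=0$. Otherwise put $\mathrm{next}_\nu(t)=t+1$. The chain property and the tridiagonal form of the quadratic give
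$$w,w'\in E_t\quad\Longrightarrow\quad\nabla f(w),\ \nabla g_\nu(w),\ \nabla^2g_\nu(w)w'\in E_{\mathrm{next}_\nu(t)}.\tag{14}$$
The statement for the Hessian follows by differentiating the one for the gradient within $E_t$.

Give each node a *label*, initially $0$. An oracle round replaces the label $t$ of node $\nu$ by $\mathrm{next}_\nu(t)$. A communication round replaces it by the largest label among $\nu$ and its neighbors. Labels depend only on the schedule, the network and the weights.

Let $t_*=(T-1)(n+1)+1$ be the depth of $x_T$. We show that, in both parts of the theorem, all labels stay below $t_*$.

**Part 1.** Take $\theta_{\nu j}=1$ for all $\nu,j$. Reaching label $t_*$ needs $t_*\asymp N_\epsilon$ oracle rounds.

**Part 2.** Let $m\ge2$ be the largest integer with $\cos(\pi/m)\le\sqrt\rho$. On the path with $m$ nodes and Laplacian $\mathsf L$, take
$$W=I-\vartheta\mathsf L,\qquad\vartheta=\frac{1-\sqrt\rho}{2-2\cos(\pi/m)}\le\frac12 .$$
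The eigenvalues of $W$ are $1-2\vartheta(1-\cos(\pi k/m))$ for $0\le k<m$, so its parameter is exactly $\rho$. Maximality of $m$ gives $\sqrt{1-\rho}>\sin\frac\pi{m+1}\ge\frac2{m+1}$.

Set $\theta_{\nu j}=m/\lceil m/3\rceil$ if $j$ is odd and $\nu$ is among the first $\lceil m/3\rceil$ nodes, or if $j$ is even and $\nu$ is among the last $\lceil m/3\rceil$ nodes. Set all other weights to $0$. The two groups are disjoint and at distance at least $(m-1)/3$.

Let $t$ be the depth of $y_{i,j}$, where $i<T$ and $1\le j<n$. An oracle round can create label $t$ only in one group. It can create label $t+1$ only at a node of the other group that already has label $t$. So at least $(m-1)/3$ communication rounds separate the first appearances of $t$ and $t+1$. Reaching $t_*$ therefore needs at least
$$(T-1)(n-1)(m-1)/3\gtrsim N_\epsilon/\sqrt{1-\rho}$$
communication rounds.

### 5.6 Arbitrary deterministic algorithms

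Suppose all labels stay below $t_*$. Let $\mathsf O=\mathrm{diag}(\mathsf O_x,\mathsf O_y)$ have orthonormal columns, indexed by the coordinates above. On a larger space, with $w=(\mathsf x,\mathsf y)$, consider
$$f(\mathsf O^\top w)\qquad\text{and}\qquad g_\nu(\mathsf O^\top w)+\mu\big(\|\mathsf y\|^2-\|\mathsf O_y^\top\mathsf y\|^2\big).$$
This instance satisfies the same assumptions, and its hyperobjective is $\Phi(\mathsf O_x^\top\mathsf x)$.

Simulate the algorithm as follows. When a node with label $t$ queries $(w,w')$, compute the answer with $\mathsf O^\top w$ and $\mathsf O^\top w'$ replaced by their projections onto $E_t$. By (14), this answer involves only columns of depth at most $\mathrm{next}_\nu(t)$. By induction over rounds, the simulated history of a node with label $t$ depends only on columns of depth at most $t$.

We can therefore choose the columns in order of depth. Choose those of depth $t+1$ orthogonal to the earlier columns, and to the corresponding blocks of all points, directions and candidates issued at labels at most $t$. The number of these vectors is bounded in terms of the schedule and $m$, so this is possible in large enough dimension.

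With this choice the projections change nothing, and the simulation is the true run. Every candidate is orthogonal to the column of $x_T$, and so is every linear combination of candidates. By (13), none of them is $\epsilon$-stationary. ∎
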